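\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A singularity-free law of gravity determined by Einstein's perihelion advance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A central force in Euclidean space is required to give the \textit{Schwarzschild} perihelion advance through second order in the eccentricity, in some radial co-ordinate. It is proved that exactly one real-analytic force does so, and that the agreement holds at every stable \textit{Schwarzschild} radius. No condition is imposed at the centre. Nevertheless this force has no singularity: it is attractive, bounded and continuously differentiable in the whole space, and it tends to \textit{Hooke's} law at the centre. For orbits of any eccentricity it reproduces the relativistic advance through third post-Newtonian order. Both orders of accuracy are shown to be the highest possible for a central force depending on position alone, whatever radial co-ordinate is used.
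\end{abstract}

\section{Introduction}

The inverse-square law has two well-known defects. The force is unbounded at short distances, and it does not produce \textit{Einstein's} perihelion advance $6\pi\varrho/p$ per revolution. Here $\varrho=\gamma M/c^{2}$ is the gravitational radius and $p$ is the semi-latus rectum. \textit{Sari\'{c}} \cite{Sa} proposed to remove both defects by multiplying \textit{Newton's} force by $\exp(-2\varrho/r)$. That factor is postulated. It removes the singularity, but the resulting shift, formula (72) of \cite{Sa}, is approximately $-2\pi\varrho/p$. This has the wrong sign and one third of the required size.

The perihelion problem by itself has been studied by means of pseudo-Newtonian potentials, beginning with that of \textit{Paczy\'{n}ski} and \textit{Wiita} \cite{PW}. The closest predecessor of the present work is the force of \textit{Klu\'{z}niak} and \textit{Lee} \cite{KL}, which carries the factor $\exp(6\varrho/r)$. It gives the exact relativistic advance in the limit of zero eccentricity. The potentials of \textit{Wegg} \cite{We} give the first post-Newtonian advance for all orbits, and the best of them is accurate to one per cent for nearly parabolic orbits. \textit{Wegg} also notes that the parabolic family could in principle be matched exactly. All these potentials are singular. More recent tuned or fitted forces are given in \cite{GMM,AOH}. The exact advance of every orbit is obtained by \textit{Tejeda} and \textit{Rosswog} \cite{TR}, but their force depends on the velocity and is singular at $r=2\varrho$. Their model is equivalent to Newtonian motion in a curved space \cite{ALMS}.

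This paper stays within the class considered in \cite{Sa}, that of central forces in Euclidean space which depend on position alone. The force is derived from the perihelion advance. The agreement is raised from order $e^{0}$ to order $e^{2}$ in the eccentricity $e$ at all stable radii, and from first to third post-Newtonian order at all eccentricities. Neither order can be raised further. The force so determined has no adjustable constant, and the absence of a singularity follows as a theorem. These results are collected in Theorem 2.3.

\subsection{Apsidal angles in the two theories}

The units are $\gamma M=c=1$, so that $\varrho=1$. The force per unit mass is written as
\begin{equation}
\mathbf{F}=-f(x)\frac{\mathbf{r}}{r^{3}},\qquad x=\frac1r,\qquad f>0, \label{force}
\end{equation}
and its potential is $-W$, where $W(x)=\int_0^x f$. A dot denotes differentiation with respect to $\tau=\ln x$. The exponent
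\begin{equation}
k=\dot f/f=xf'/f \label{k}
\end{equation}
equals $0$ for \textit{Newton's} law and $-3$ for \textit{Hooke's} law.

Along an orbit, the inverse distance $\xi$ and the polar angle $\theta$ satisfy the first integral of \textit{Binet's} equation,
\[
(d\xi/d\theta)^{2}=\alpha W(\xi)+\beta-\xi^{2},
\]
with constants $\alpha>0$ and $\beta$. Let $a<b$ be the inverse apsidal distances, and let square brackets denote divided differences. Then $\alpha=(a+b)/W[a,b]$, and the right-hand side equals $(\xi-a)(b-\xi)(1-\alpha W[a,\xi,b])$. Put $\xi=\frac12(a+b)+\frac12(b-a)\cos\chi$. The angle between consecutive apsides is
\begin{equation}
\Phi_f(a,b)=\int_0^{\pi}\frac{d\chi}{\sqrt{1-Z}},\qquad Z=(a+b)\frac{W[a,\xi,b]}{W[a,b]}. \label{PhiN}
\end{equation}
For $a=b$ one has $Z=k$, so circular orbits are stable where $k<1$ and unstable where $k>1$.

In the \textit{Schwarzschild} space-time let $R$ be the areal radius and $u=1/R$. On a timelike geodesic, $(du/d\theta)^2$ is a cubic with leading terms $2u^{3}-u^{2}$. If $u_1,u_2$ are the apsides, the cubic is therefore $(u-u_1)(u_2-u)\bigl(1-2(u+u_1+u_2)\bigr)$. Hence
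\begin{equation}
\Phi_E(u_1,u_2)=\int_0^{\pi}\frac{d\chi}{\sqrt{1-6s-2w\cos\chi}},\qquad s=\frac{u_1+u_2}{2},\quad w=\frac{u_2-u_1}{2}. \label{PhiE}
\end{equation}
In both theories the perihelion advance per revolution is $2\Phi-2\pi$.

\section{Main results}

\subsection{Principle of comparison and radial co-ordinates}

General relativity does not single out a radial co-ordinate to be identified with the Euclidean distance $r$. Accordingly, the function $u(x)$ which expresses $1/R$ in terms of $1/r$ is left free. Orbits with corresponding apsides are then compared.

\begin{description}
\item[Definition 2.1] \textit{An admissible pair on $(0,x_0)$ consists of a positive function $f\in C^{3}$ and a function $u\in C^{2}$ with $u'>0$, such that $f\to1$ and $u/x\to1$ as $x\to0$. Its perihelion defect is}
\begin{equation}
\Delta=2\Phi_f(a,b)-2\Phi_E\bigl(u(a),u(b)\bigr),\qquad a=x(1-e),\quad b=x(1+e). \label{Delta}
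\end{equation}
\textit{Here $e$ is the eccentricity and $p=1/x$ is the semi-latus rectum. The pair is exact to order $e^{n}$ at $x$ if $k(x)<1$, $6u(x)<1$ and $\Delta=o(e^{n})$ as $e\to0$. It is exact to $n$-th post-Newtonian order if $\Delta=o(p^{-n})$ as $p\to\infty$, for every $e\in(0,1)$.} $\blacktriangledown$
\end{description}

Since $u$ is arbitrary, the impossibility statements below hold in every such co-ordinate. The co-ordinate selected by the positive result will be seen to lie between the harmonic radius $R-1$ and the areal radius $R$.

\subsection{The differential equation of the force}

\begin{description}
\item[Lemma 2.2] \textit{An admissible pair is exact to order $e^{2}$ throughout an interval if and only if, on that interval, $k=6u<1$ and}
\begin{equation}
9\ddot k=3(1+k)\dot k+2k(1-k)(3+k).\quad\blacktriangledown \label{ODE}
\end{equation}
\end{description}

\noindent\textit{Proof.} We use the second-order expansion familiar from proofs of \textit{Bertrand's} theorem \cite{Be,SST}. Put $k_j=x^{j}f^{(j)}/f$. \textit{Taylor's} formula at $x$ gives
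\begin{align*}
W[a,b]&=f\,\bigl(1+\tfrac16k_2e^{2}\bigr)+o(e^{2}),\\
2xW[a,\xi,b]&=f\,\bigl(k+\tfrac13k_2e\cos\chi+\tfrac1{12}k_3e^{2}(1+\cos^{2}\chi)\bigr)+o(e^{2}).
\end{align*}
Up to $o(e^2)$, the mean values of $Z-k$ and $(Z-k)^{2}$ over $\chi$ are therefore $(k_3/8-kk_2/6)e^{2}$ and $k_2^{2}e^{2}/18$. It follows from (\ref{PhiN}) that
\begin{equation}
\frac{\Phi_f}{\pi}=\frac1{\sqrt{1-k}}\left[1+\frac{e^{2}}{48}\left(\frac{3k_3-4kk_2}{1-k}+\frac{k_2^{2}}{(1-k)^{2}}\right)\right]+o(e^{2}). \label{expN}
\end{equation}
In (\ref{PhiE}) we have $s=u+\frac12(\ddot u-\dot u)e^{2}+o(e^{2})$ and $w=\dot ue+o(e^{2})$. With $\kappa=6u$ this gives
\begin{equation}
\frac{\Phi_E}{\pi}=\frac1{\sqrt{1-\kappa}}\left[1+\frac{e^{2}}{48}\left(\frac{12(\ddot\kappa-\dot\kappa)}{1-\kappa}+\frac{\dot\kappa^{2}}{(1-\kappa)^{2}}\right)\right]+o(e^{2}). \label{expE}
\end{equation}
The terms of order $e^{0}$ agree exactly when $k=\kappa$.

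Differentiating the definitions, we find $k_2=\dot k-k(1-k)$ and $k_3=\dot k_2+(k-2)k_2$. Hence
\begin{align*}
3k_3-4kk_2&=3\ddot k+(5k-9)\dot k+(6+k)k(1-k),\\
\frac{k_2^{2}-\dot k^{2}}{1-k}&=-2k\dot k+k^{2}(1-k).
\end{align*}
When $k=\kappa$ on the interval, subtraction of (\ref{expE}) from (\ref{expN}) thus yields
\begin{equation}
\Delta=\frac{\pi e^{2}}{24(1-k)^{3/2}}\Bigl[-9\ddot k+3(1+k)\dot k+2k(1-k)(3+k)\Bigr]+o(e^{2}), \label{res}
\end{equation}
which proves the lemma. $\square$

\medskip
If one sets $u=x$ and keeps only the condition $k=6u$, the result is the factor $f=\exp(6x)$ of \cite{KL}. The factor $\exp(-2x)$ of \cite{Sa} has $k<0$, so it fails this condition in every co-ordinate.

Equation (\ref{ODE}) is of \textit{Li\'{e}nard} type. With $\psi=(1-k)(3+k)$ and $q=\dot k+\psi/6$ it becomes
\begin{equation}
\dot k=q-\frac{\psi}{6},\qquad \dot q=\frac29k\psi. \label{sys}
\end{equation}
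Introduce
\begin{equation}
U(k)=-3k^{2}+\frac43k^{3}+\frac12k^{4},\qquad G=\frac92q^{2}+U(k). \label{G}
\end{equation}
Since $dU/dk=-2k\psi$, every solution satisfies
\begin{equation}
\dot G=\frac13k\psi^{2}. \label{Gdot}
\end{equation}

\subsection{The modified \textit{Newton's} force}

In terms of $u=k/6$, equation (\ref{ODE}) reads
\[
3\ddot u-\dot u-2u=6u\dot u-8u^{2}-24u^{3}.
\]
Substitute $u=x+\sum_{n\ge2}h_nx^{n}$, and let $\{\cdot\}_n$ denote the coefficient of $x^{n}$. Then
\begin{equation}
(3n+2)(n-1)h_n=(3n-8)\{u^{2}\}_n-24\{u^{3}\}_n. \label{rec}
\end{equation}
The first three cases are
\[
8h_2=-2,\qquad 22h_3=2h_2-24,\qquad 42h_4=4(2h_3+h_2^{2})-72h_2,
\]
so that
\begin{equation}
h_2=-\frac14,\qquad h_3=-\frac{49}{44},\qquad h_4=\frac{137}{616}. \label{h}
\end{equation}
For $n\ge2$ we have $(3n+2)(n-1)\ge\max(8,|3n-8|)$. By induction, the series is majorized by the analytic solution of $Y=x+Y^{2}+3Y^{3}$ with $Y(0)=0$. It therefore converges near $x=0$.

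Let $u_*$ be its sum, continued as a solution of the differential equation, and put
\begin{equation}
f_*(x)=\exp\left(6\int_0^{x}\frac{u_*(\xi)}{\xi}\,d\xi\right)=1+6x+\frac{69}{4}x^{2}+\frac{322}{11}x^{3}+\cdots. \label{fstar}
\end{equation}
Let $\mathbf{F}_*$ be the corresponding force (\ref{force}), with $\mathbf{F}_*(\mathbf 0)=\mathbf 0$.

\begin{description}
\item[Theorem 2.3] \textit{The functions $u_*$ and $f_*>0$ are real-analytic on all of $[0,\infty)$, and they have the following properties.}

(a) \textit{There is $x_*>0$ such that $u_*$ increases from $0$ to $1/6$ on $[0,x_*]$. At every $x\in(0,x_*)$, that is, at every areal radius $R>6$, the pair $(f_*,u_*)$ has $\Delta=O(e^{4})$. In this range $R-1<r<R-\frac14$.}

(b) \textit{An admissible pair which is exact to order $e^{2}$ throughout $(0,x_0)$ coincides there with $(f_*,u_*)$. If its force is real-analytic for all $r>0$, that force is $\mathbf{F}_*$.}

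(c) \textit{The field $\mathbf{F}_*$ is of class $C^{1}$ on $\mathbb{R}^{3}$. Its potential, its magnitude and its first derivatives are bounded. For some $\omega>0$,}
\begin{equation}
\mathbf{F}_*=-\omega^{2}\mathbf{r}\,\bigl(1+O(r^{1/3})\bigr)\qquad(r\to0). \label{Hooke}
\end{equation}

(d) \textit{The pair $(f_*,u_*)$ is exact to third post-Newtonian order. Uniformly in $0\le e\le1$,}
\begin{equation}
\Delta=\frac{6561\pi}{2464}\left(\frac{e}{p}\right)^{4}\bigl(1+O(p^{-1})\bigr)\qquad(p\to\infty). \label{error}
\end{equation}

(e) \textit{No admissible pair is exact to order $e^{4}$ at all large radii. No admissible pair which is $C^{\infty}$ up to $x=0$ is exact to fourth post-Newtonian order.} $\blacktriangledown$
\end{description}

The proof occupies the next three subsections.

\subsubsection{The exterior field and its uniqueness}

Let $k=6u_*$. By (\ref{h}), for small $x$,
\begin{equation}
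\dot k=k-\frac1{24}k^{2}-\frac{23}{352}k^{3}+O(k^{4}). \label{start}
\end{equation}
For a constant $\sigma$ put $D_\sigma=\dot k-k+\sigma k^{2}$. At a zero of $D_\sigma$, equation (\ref{ODE}) gives
\[
9\dot D_\sigma=(24\sigma-1)k^{2}-(2+3\sigma+18\sigma^{2})k^{3}.
\]
The right-hand side equals $-\frac{69}{32}k^{3}$ for $\sigma=1/24$, and $3k^{2}(1-k)$ for $\sigma=1/6$. By (\ref{start}), $D_{1/24}<0<D_{1/6}$ for small $x$. Neither function can then have a first zero while $0<k<1$, because its derivative there would have the wrong sign. Thus
\begin{equation}
k-\frac{k^{2}}{6}<\dot k<k-\frac{k^{2}}{24} \label{barrier}
\end{equation}
until $k$ reaches $1$. In particular $\dot k>5k/6$, so $k$ does reach $1$, at a finite value $\tau_1=\ln x_*$. At that point
\begin{equation}
0<q(\tau_1)=\dot k(\tau_1)<1. \label{q1}
\end{equation}

By Lemma 2.2, $\Delta=o(e^{2})$ at every $x<x_*$. Since $\Delta$ is analytic and even in $e$, it is $O(e^{4})$. For $R=6/k$, the inequalities (\ref{barrier}) read
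\[
R-1<r\frac{dR}{dr}<R-\frac14.
\]
Hence $(R-1)/r$ increases with $r$ and $(R-\frac14)/r$ decreases. Both tend to $1$ at infinity, which gives $R-1<r<R-\frac14$. This proves (a).

Now take any pair as in (b). By Lemma 2.2 its exponent $k=6u$ is a positive solution of (\ref{sys}), and $k\to0$ as $\tau\to-\infty$. Then $\dot q\to0$. By the mean value theorem there are points $\tau'\in(\tau-1,\tau)$ at which $\dot k(\tau')\to0$, that is, $q(\tau')\to\frac12$. It follows that $q(\tau)\to\frac12$.

The point $(k,q)=(0,\frac12)$ is a saddle of (\ref{sys}), with eigenvalues $1$ and $-\frac23$. By the stable manifold theorem \cite{Te}, the solution lies on its one-dimensional unstable manifold. Only one branch of that manifold leaves the saddle with $k>0$. Hence $u(x)=u_*(Cx)$ for some $C>0$. The condition $u/x\to1$ gives $C=1$, and then (\ref{k}) and $f\to1$ give $f=f_*$. The last assertion of (b) follows from the identity theorem, once $f_*$ is known to exist for all $x$. That is shown next.

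\subsubsection{The interior field and the absence of a singularity}

We prove that the solution exists for all $\tau$ and tends to $(k,q)=(-3,0)$. The main step is an estimate for its excursions outside the strip $-3\le k\le1$.

\begin{description}
\item[Lemma 2.4] \textit{A solution of (\ref{sys}) which enters $k>1$ with $q=q_0>0$ returns to $k=1$ after a finite interval of $\tau$, with $-3.3\,q_0<q<0$. A solution which enters $k<-3$ with $q=-q_0<0$ returns to $k=-3$ after a finite interval of $\tau$, with $0<q<0.55\,q_0$.} $\blacktriangledown$
\end{description}

\noindent\textit{Proof.} We use the \textit{Conti--Filippov} change of variable from the theory of \textit{Li\'{e}nard} equations. In the two cases put, respectively,
\begin{align*}
k_0&=1, & \epsilon&=1, & P&=3k^{2}+14k+7,\\
k_0&=-3, & \epsilon&=-1, & P&=3k^{2}-10k+15.
\end{align*}
In each case $U(k)-U(k_0)=\frac16(k-k_0)^{2}P$, and $P>0$ on the closed half-line $\epsilon(k-k_0)\ge0$. On that half-line define
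\[
y=|k-k_0|\sqrt{P/27},\qquad \nu=-\frac{\epsilon\psi}{6y},
\]
where $\nu$ is extended by continuity to $k_0$. Then $\frac92y^{2}=U(k)-U(k_0)$, and $\nu$ has the sign of $\epsilon$.

In the first case $\nu^{2}=3(k+3)^{2}/(4P)$, and
\[
3(k+3)^{2}-P=4k+20>0,\qquad 2P-3(k+3)^{2}=(k-1)(3k+13)\ge0.
\]
In the second case $\nu^{2}=3(k-1)^{2}/(4P)$, and
\[
P-3(k-1)^{2}=12-4k>0,\qquad 9(k-1)^{2}-2P=(k+3)(3k-7)\ge0.
\]
Consequently
\begin{equation}
\frac12\le\nu\le\frac1{\sqrt2}\quad(k\ge1),\qquad -\frac12\le\nu\le-\frac1{\sqrt6}\quad(k\le-3). \label{nu}
\end{equation}

Put $\lambda=\epsilon\,dy/dk$. From $9y\,dy/dk=-2k\psi$ we get $\lambda=\frac43k\nu\ge\frac23$. The system (\ref{sys}) becomes
\[
\dot y=\lambda(\epsilon q+\nu y),\qquad \epsilon\dot q=-\lambda y.
\]
In the polar co-ordinates $\epsilon q=A\cos\vartheta$, $y=A\sin\vartheta$, this is
\begin{equation}
\dot\vartheta=\lambda(1+\nu\sin\vartheta\cos\vartheta),\qquad
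\frac{d\ln A}{d\vartheta}=\frac{\nu\sin^{2}\vartheta}{1+\nu\sin\vartheta\cos\vartheta}. \label{polar}
\end{equation}
By (\ref{nu}), $\dot\vartheta$ has a positive lower bound and $d\ln A/d\vartheta$ is bounded. So the solution passes from $\vartheta=0$ to $\vartheta=\pi$ in a finite interval of $\tau$, with $A$ bounded away from zero and infinity. At $\vartheta=\pi$ it is back at $k=k_0$, and the sign of $q$ is reversed.

The last expression in (\ref{polar}) is nondecreasing in $\nu$. For a constant $\bar\nu$ with $|\bar\nu|<2$, the substitution $z=\cot\vartheta$ gives
\[
\int_0^{\pi}\frac{\bar\nu\sin^{2}\vartheta\,d\vartheta}{1+\bar\nu\sin\vartheta\cos\vartheta}
=\int_{-\infty}^{\infty}\left(\frac{z+\bar\nu}{1+\bar\nu z+z^{2}}-\frac{z}{1+z^{2}}\right)dz
=\frac{\pi\bar\nu}{\sqrt{4-\bar\nu^{2}}}.
\]
Take for $\bar\nu$ the upper bounds in (\ref{nu}). In the first case $|q|$ is multiplied by at most $\exp(\pi/\sqrt7)<\exp(1.19)<3.3$. In the second it is multiplied by at most $\exp(-\pi/\sqrt{23})<\exp(-0.6)<0.55$. $\square$

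\medskip
We now follow the solution $k=6u_*$ beyond $\tau_1$.

\textit{First excursion.} By (\ref{q1}) and Lemma 2.4, it returns to $k=1$ with $-3.3<q<0$.

\textit{From $k=1$ to $k=0$.} As long as $k$ has remained positive, (\ref{Gdot}) shows that $G$ exceeds its limiting value $9/8$ at the saddle. Since $U\le0$ on $[0,1]$, this forces $q^{2}>\frac14$ there. By continuity $q<-\frac12$, and so $\dot k<-\frac12$. Also $\dot q\ge0$ on this interval. The solution therefore reaches $k=0$ with $-3.3<q<-\frac12$.

\textit{From $k=0$ to $k=-3$.} Here $\dot q\le0$ and $\psi\ge0$, so again $\dot k<-\frac12$, and the solution reaches $k=-3$. On the way $G$ decreases. Since $U(0)=0$ and $U(-3)=-\frac{45}2$, on arrival we have
\[
q<0,\qquad q^{2}<3.3^{2}+5<16.
\]

\textit{Second excursion.} By Lemma 2.4 the solution returns to $k=-3$ with $0<q<2.2$. The value $G_0$ of $G$ at this point satisfies
\[
G_0=\frac92(q^{2}-5)<0.
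\]

\textit{Convergence.} On the line $k=0$ we have $G\ge0$, and in $k<0$ the function $G$ is nonincreasing. So the solution stays in the set $\{k\le0,\ G\le G_0\}$, which is a compact subset of $\{k<0\}$. In particular it exists for all $\tau$. Since (\ref{sys}) is polynomial, $u_*$ and $f_*$ are analytic on $[0,\infty)$.

By \textit{LaSalle's} invariance principle \cite{Te}, the limit set of the solution is an invariant subset of $\{k<0,\ \dot G=0\}=\{k=-3\}$. On that line $\dot k=q$, so the limit set is the point $(-3,0)$.

The linearization at this point has the characteristic equation $3\zeta^{2}+2\zeta+8=0$, with roots $(-1\pm i\sqrt{23})/3$. There is therefore a positive definite quadratic form $Q$ in $(k+3,q)$ for which $\dot Q=-\frac23Q+O(Q^{3/2})$. This shows first that $Q$ decays exponentially. Then $Q^{1/2}$ is integrable, and the same relation gives $Q=O(\exp(-2\tau/3))$. Thus
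\begin{equation}
k+3=O(r^{1/3})\qquad(r\to0). \label{rate}
\end{equation}

Write $\mathbf{F}_*=-g\,\mathbf{r}$, where $g=x^{3}f_*$. We have $\dot g/g=k+3$. By (\ref{rate}), $\ln g$ has a finite limit as $\tau\to\infty$, and $g=\omega^{2}(1+O(r^{1/3}))$ with $\omega>0$. This is (\ref{Hooke}). For $r>0$, with $\mathbf n=\mathbf r/r$,
\[
\partial_jF_{*i}=-g\,\bigl(\delta_{ij}-(k+3)n_in_j\bigr).
\]
At the centre this tends to $-\omega^{2}\delta_{ij}$, which by (\ref{Hooke}) is the derivative there. At infinity both $\mathbf{F}_*$ and its derivatives tend to zero. Finally $f_*=O(x^{-3})$ as $x\to\infty$, so $W$ is bounded. This proves (c) and completes (b).

\subsubsection{Orbits of arbitrary eccentricity}

Let $(f,u)$ be an admissible pair which is $C^\infty$ up to $x=0$. Write its \textit{Taylor} series as $u=x+h_2x^{2}+h_3x^{3}+\cdots$, with the $h_n$ arbitrary for the moment, and extend $f$ and $u$ smoothly to small negative $x$. Put $\delta=ex$, so that $a=x-\delta$ and $b=x+\delta$. Since $W'(0)=1$, formulae (\ref{PhiN})--(\ref{Delta}) define a smooth function $\Delta(x,\delta)$ in a full neighbourhood of the origin. It is even in $\delta$, and it is analytic for the pair $(f_*,u_*)$.

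The coefficients of the pure powers of $\delta$ can be read off on the line $x=0$. There $a+b=0$, so $Z=0$ and $\Phi_f=\pi$ for every force. In (\ref{PhiE}) we then have
\[
s=h_2\delta^{2}+h_4\delta^{4}+O(\delta^{6}),\qquad w=\delta+h_3\delta^{3}+O(\delta^{5}).
\]
The binomial series gives
\[
\frac{\Phi_E}{\pi}=1+3s+\frac34w^{2}+\frac{27}2s^{2}+\frac{45}4sw^{2}+\frac{105}{64}w^{4}+O(\delta^{6}).
\]
Accordingly,
\begin{equation}
\begin{split}
-\frac{\Delta(0,\delta)}{2\pi}={}&\Bigl(3h_2+\frac34\Bigr)\delta^{2}\\
&+\Bigl(3h_4+\frac32h_3+\frac{27}2h_2^{2}+\frac{45}4h_2+\frac{105}{64}\Bigr)\delta^{4}+O(\delta^{6}).
\end{split}\label{line}
\end{equation}
For the values (\ref{h}) the first coefficient vanishes, and the second is
\begin{equation}
\frac{411}{616}-\frac{147}{88}-\frac{21}{64}=-\frac{6561}{4928}. \label{const}
\end{equation}

For $(f_*,u_*)$, the coefficients of $\delta^{0}$ and $\delta^{2}$ in $\Delta$ are analytic functions of $x$. By (a) they vanish for small $x>0$, and hence identically. So $\Delta=\delta^{4}B(x,\delta)$ with $B$ analytic, and (\ref{const}) gives $B(0,0)=6561\pi/2464$. Since $0\le\delta\le x=1/p$, this proves (d).

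A pair exact to order $e^{4}$ at all large radii would equal $(f_*,u_*)$ there, by (b). That contradicts (\ref{error}), and proves the first part of (e).

Suppose next that a smooth pair is exact to fourth post-Newtonian order. Then $\Delta=o(x^{4})$ on every ray $\delta=ex$ with $0<e<1$, so the \textit{Taylor} polynomial of $\Delta$ of degree four is zero. In particular $\Delta(x,0)=O(x^{5})$, and (\ref{expN}), (\ref{expE}) give $k-6u=O(x^{5})$. By smoothness, the first two $\tau$-derivatives of $k-6u$ are also $O(x^{5})$. Hence (\ref{res}) gives the coefficient of $e^{2}$ in $\Delta$ up to an error $O(x^{5})$.

That coefficient is itself $O(x^{5})$. It follows that $6u$ satisfies (\ref{ODE}) up to $O(x^{5})$, so (\ref{rec}) holds for $n\le4$, and $h_2,h_3,h_4$ have the values (\ref{h}). By (\ref{line}) and (\ref{const}), the coefficient of $\delta^{4}$ in $\Delta$ is then nonzero. This contradiction completes the proof of Theorem 2.3. $\square$

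\medskip
Formula (\ref{line}) also shows why the freedom of co-ordinate is needed. Exactness to second post-Newtonian order already requires $h_2=-\frac14$. The areal co-ordinate has $h_2=0$, while the harmonic and isotropic co-ordinates have $h_2=-1$. In these three co-ordinates, no central force that is smooth in $1/r$ at infinity is exact beyond first post-Newtonian order.

\subsection{Example: \textit{the motion of $N$ material points}}

Restore the units, and let each pair of material points attract with a force of magnitude
\begin{equation}
\frac{\gamma m_im_j}{r_{ij}^{2}}\,f_*\!\left(\frac{\varrho_{ij}}{r_{ij}}\right),\qquad \varrho_{ij}=\frac{\gamma(m_i+m_j)}{c^{2}}. \label{pair}
\end{equation}
By Theorem 2.3(c), the accelerations are bounded and globally \textit{Lipschitz} functions of the positions, including coincident positions. Every initial state therefore has a unique motion, defined for all time. Energy is conserved and the potential energy is bounded, so the velocities remain bounded. Thus neither collision nor non-collision singularities occur, for any $N$.

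For $N=2$ the relative motion is that of Theorem 2.3 with $M=m_1+m_2$. The comparison is then with the geodesics of a \textit{Schwarzschild} field of that mass.

\section{Conclusion}

Among analytic central forces, the solution of the perihelion problem also solves the singularity problem. Agreement with the relativistic advance through order $e^{2}$ selects a single force, whose expansion at large distances is
\[
\mathbf{F}_*=-\frac{\gamma M\,\mathbf{r}}{r^{3}}\left(1+6\frac{\varrho}{r}+\frac{69}{4}\frac{\varrho^{2}}{r^{2}}+\frac{322}{11}\frac{\varrho^{3}}{r^{3}}+\cdots\right).
\]
Its error per revolution is asymptotic to $(6561\pi/2464)(e\varrho/p)^{4}$. In the sense of Theorem 2.3(e), neither fourth power can be improved.

The proof divides the field into three domains. In the outer one, circular orbits are stable and correspond to the stable circular orbits of the \textit{Schwarzschild} field. It ends at the radius corresponding to $R=6\varrho$. Next comes a single shell of unstable circular orbits. In the inner domain circular orbits are stable again, and the force tends to \textit{Hooke's} law. Equation (\ref{ODE}) thus joins the two forces of \textit{Bertrand's} theorem, one at infinity and the other at the centre.

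The comparison concerns the advance per revolution of a test particle with given apsides. It does not extend to orbital periods, the deflection of light or corrections depending on the mass ratio. The two interior domains are fixed by analytic continuation of the outer one, and no claim is made that they describe the interior of a real body or of a black hole.

\end{document}
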